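\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\av}[1]{[\![#1]\!]}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Crystallization of the emergent Rice-Mele lattice\\ with static and mobile composites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The effective Hamiltonian of an attractive Fermi mixture in a resonantly shaken one-dimensional lattice is analyzed in the thermodynamic limit. For static composites, the density wave that realizes the Rice-Mele model is proved to be the ground state in an explicit range of parameters, with a positive energy cost for every pair of domain walls. At resonance and for negligible $s$-band tunneling, it gives way when the $p$-band tunneling is between $4/3$ and $8/5$ of the stronger inter-band amplitude, whatever the weaker one. An intermediate regime is shown to separate it from the clustered phase. Long-range order and the spectral gap are proved to survive weak tunneling of the composites. The charge of a domain wall is half-integer for any detuning.
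\end{abstract}

\section{Introduction}

Dimerized chains are the simplest systems in which a broken symmetry leads to solitons with a fractional particle number \cite{SSH,RM}. To reproduce this mechanism with cold atoms, one needs a dimerization that the system chooses by itself. Przysi\k{e}\.zna, Dutta and Zakrzewski \cite{PDZ} proposed a shaken mixture of attractive fermions for this purpose. Bound pairs (composites) form a density wave (DW), and the unpaired fermions moving through it obey the Rice-Mele (RM) Hamiltonian. Self-organized topological phases and their solitons were later studied numerically in other dynamical lattices \cite{GC,Chanda}.

The evidence for the DW is numerical as well. In \cite{PDZ} the composites were frozen, and simulated annealing on up to 60 sites gave two phases, the DW and a clustered phase (CL). Biedro\'n, Dutta and Zakrzewski \cite{BDZ} restored the motion of the composites and diagonalized rings of up to 18 sites. They found a third, mixed region and argued by extrapolation that it is not a finite-size effect.

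The rigorous results known to us do not cover this model. Kennedy and Lieb proved crystallization in the Falicov-Kimball model \cite{KL86} and dimerization of the Peierls chain \cite{KL87}. Here, however, the heavy particles control the tunneling, and they do so without left--right symmetry. Falicov-Kimball models with correlated hopping have been treated perturbatively or numerically \cite{WL,GL}. Theorems on the stability of the gap start from a classical or frustration-free Hamiltonian \cite{BKU,BHM,MZ,NSY2}, or from free fermions in a fixed lattice \cite{Hastings,DRS}.

In the present paper we prove that the emergent RM lattice forms. We bound the energy of every configuration of composites from below, and locate the boundary of the DW at resonance to within 20\%. We show that the intermediate regime persists in the infinite system. We then prove that the DW remains an ordered, gapped phase when the composites tunnel weakly. Finally, we correct the value of the charge carried by its domain walls.

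\section{System}

We take the time-averaged Hamiltonian of \cite{PDZ}, in the form given in equation (3) of \cite{BDZ}. A site with a composite is called P ($\sigma_j=1$), and a site without one is called S ($\sigma_j=-1$). An excess fermion occupies the $p$ orbital on a P site and the $s$ orbital on an S site. One fermion mode $c_j$ per site is therefore enough, and $H=H_0+\gamma V$ with
\begin{align}
H_0&=\sum_j t_j\,(c_j^\dagger c_{j+1}+h.c.)+\Delta\sum_j\sigma_j\hat n_j ,\label{H0}\\
V&=\sum_j(\sigma_j^-\sigma_{j+1}^+c_j^\dagger c_{j+1}+h.c.).\label{V}
\end{align}
Here $\hat n_j=c_j^\dagger c_j$, and $\Delta$ is the detuning as defined in \cite{PDZ}. The term $V$ exchanges a composite with an excess fermion. The amplitude $t_j$ depends on the type of the bond $(j,j+1)$:
\[
|t_j|=a,\ b,\ t_p,\ t_s\qquad\text{for SP, PS, PP, SS, respectively.}
\]
The four signs are fixed and will play no role. The amplitudes $a$ and $b$ are the two inter-band tunnelings $|\tilde T^\pm_{01}|$. Reflecting the chain if necessary, we take $a\ge b$, and we assume $a>0$. In the notation of \cite{BDZ}, $t_p=|\tilde J_1+2\tilde T_1|$, $t_s=|\tilde J_0|$ and $|\gamma|=|2\tilde T_0-\tilde J_0|$. These three are proportional to the Bessel function $\mathcal J_0(K/\omega)$, where $K$ and $\omega$ are the amplitude and the frequency of the shaking.

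We consider a ring with an even number $L$ of sites and $L/2$ composites. The number of excess fermions is left free. The ground states found below contain $L/2$ of them, so they are also the ground states at that filling.

For $\gamma=0$ the configuration $w=(\sigma_j)$ is conserved and defines a single-particle matrix $h(w)$. Since $\Tr\,h(w)=0$, the lowest energy in that configuration is
\begin{equation}
E(w)=-G(w),\qquad G(w)=\tfrac12\Tr|h(w)|.
\end{equation}
We call PP and SS bonds domain walls. There are equally many of each kind, and we denote this number by $m$. The two DW configurations are those with $m=0$. For them $h(w)$ is the RM Hamiltonian, and the energy is $E_0=-Lg/2+o(1)$ as $L\to\infty$, where
\begin{equation}
g=\frac1{2\pi}\int_0^{2\pi}\sqrt{\Delta^2+a^2+b^2+2ab\cos k}\;dk .
\end{equation}

\section{Emergent Rice-Mele model}

We begin with static composites. Define
\begin{equation}
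t_*=\begin{cases}\sqrt{a^2+b^2},&\Delta\ne0,\\[2pt] \max\{\sqrt{a^2+b^2},\,4a/3\},&\Delta=0.\end{cases}
\end{equation}

\medskip\noindent{\bf (I)} {\it If $t_p+t_s<t_*$, then for every even $L$ and every configuration with $m\ge1$,}
\begin{equation}\label{peierls}
E(w)\ge-\frac{Lg}2+\kappa m,\qquad \kappa=\Big(1-\frac{t_p+t_s}{t_*}\Big)\kappa_0 ,
\end{equation}
{\it where $\kappa_0=2g-\sqrt{a^2+\Delta^2}-\sqrt{b^2+\Delta^2}>0$. In particular, for large $L$ the two DW configurations are the only minimizers.}

\medskip
The proof is given in Appendix A. The constant $\kappa_0$ is optimal: for $t_p=t_s=0$, the periodic repetition of SPPS gives equality in (\ref{peierls}). The range of parameters cannot be enlarged much either.

\medskip\noindent{\bf (II)} {\it Let $\Delta=0$ and $L\to\infty$. The DW is not a ground state if $t_p\ge8a/5$. Moreover, if $t_s=0$ and $1.57g\le t_p\le1.59g$, a periodic configuration has a lower energy per site than both the DW and the CL.}

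\medskip
To see this, note that deleting bonds cannot increase $G$, because passing to the block-diagonal part of a matrix does not increase its trace norm. The open chains SPPS and SPPPS each have at most two positive eigenvalues. Their sums follow from the characteristic polynomials:
\begin{align}
G_2^2&=t_p^2+(a+b)^2,\\
G_3^2&=a^2+b^2+2t_p^2+2\sqrt{a^2b^2+(a^2+b^2)t_p^2}\;\ge\; g^2+2gt_p+2t_p^2 .\label{G3}
\end{align}
We have used $g^2\le a^2+b^2$. Thus the repetitions of SPPS and SPPPSS have energies per site at most $-G_2/4$ and $-G_3/6$. The DW has $-g/2$, and the CL has $-(t_p+t_s)/\pi$. By (\ref{G3}), the second crystal lies below the DW for
\[
t_p>\tfrac12(\sqrt{17}-1)\,g=1.561\ldots g .
\]
For $t_s=0$ it lies below the CL whenever $(36/\pi^2-2)t_p^2<g^2+2gt_p$, that is, for $t_p<1.594\ldots g$. This proves the second claim.

For the first claim put $a=1$. The series $g=\sum_k\binom{1/2}{k}^2b^{2k}$ has positive coefficients and equals $4/\pi$ at $b=1$. Hence $g\le1+b^2/4+(4/\pi-5/4)b^4$. For $b\le0.3$ this gives $g<1.023$, so $G_3>3g$ when $t_p\ge1.6$. For $0.3\le b\le1$, the function $4g^2-(1+b)^2$ is convex in $b$ and is smaller than $2.5$ at both ends of the interval. So $G_2>2g$ when $t_p\ge1.6$, and (II) follows.

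The function $G(w)$ increases with $t_p$ at $\Delta=0$ (see the sum over matchings in Appendix A), so the DW has a single critical value $t_p^c$. For $t_s=0$, results (I) and (II) give
\begin{equation}\label{window}
\tfrac43\,a\le t_p^c\le\tfrac85\,a\qquad\text{for all }0\le b\le a .
\end{equation}
The boundary is thus set by the stronger inter-band amplitude. The simulations of \cite{PDZ} suggested instead that the $p$-band tunneling should be compared with $a+b$. By (\ref{window}), the condition $t_p\le a+b$ is not necessary for $b<a/3$, and it is not sufficient for $b>3a/5$.

The intermediate range in (II) is only the part that we can guarantee for every $b$. For $b=a$, the SPPS crystal lies below both the DW and the CL for $1.58a\le t_p\le2.53a$. All these comparisons are strict, and they also exclude macroscopic mixtures of the two phases. Switching on $t_s$, $\gamma$ and $\Delta$ changes the energy per site of any state by at most $t_s+|\gamma|+|\Delta|$. An intermediate regime therefore persists in the infinite system for small values of these parameters, as anticipated in \cite{BDZ}.

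Let us now release the composites. Their tunneling creates pairs of walls, and order survives only if these pairs remain bound. The next result shows that they do.

\medskip\noindent{\bf (III)} {\it Let $t_p+t_s<t_*$, and let the RM bands be separated, i.e.\ $a\ne b$ or $\Delta\neq0$. There are constants $\gamma_0,\epsilon,C>0$ such that, for $|\gamma|\le\gamma_0$ and all large even $L$:}
\begin{enumerate}
\item[(a)] {\it The splitting of the two lowest levels of $H$ vanishes faster than any power of $1/L$. All other levels lie at least $\epsilon$ above them.}
\item[(b)] {\it Every normalized state in the span of these two levels has $L/2$ excess fermions and satisfies}
\begin{equation}\label{lro}
(-1)^{i-j}\langle\sigma_i\sigma_j\rangle\ge1-C\gamma^2\qquad\text{\it for all }i,j .
\end{equation}
\item[(c)] {\it This span has a basis of two states that are exchanged by a one-site translation. They are obtained from the two RM ground states by a quasi-local unitary that conserves both particle numbers.}
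\end{enumerate}
{\it The same holds for any translation-invariant $V=\sum_jv_j$ of fixed range, with $\|v_j\|\le1$, whose terms conserve both particle numbers. The constants depend on $V$ only through its range.}

\medskip
The proof is given in Appendix B. At the zero of $\mathcal J_0(K/\omega)$ we have $t_p=t_s=\gamma=0$, so the first hypothesis holds automatically. A small change of $K$ is a perturbation of the allowed kind. Consequently, if the RM bands are separated at that point, the full effective Hamiltonian is an ordered RM insulator in an interval of shaking amplitudes that does not shrink with $L$. The same argument covers small finite-range interactions. For $a\neq b$, it extends the threshold $4a/3$ to small detunings.

\section{Localized modes}

In \cite{PDZ} the defects were assigned the RM fermion number $\pi^{-1}\arctan(|a-b|/2\Delta)$. A detuning-dependent value of this kind belongs to a wall that reverses the bond alternation and leaves the staggered potential unchanged. In the emergent lattice the two phases are translates of each other, so a wall reverses both. Its total charge is then fixed by the counting argument of Su and Schrieffer \cite{SS} (see also \cite{Plet}).

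Consider a single defect of finite extent between the two DW patterns, which is realized on a ring with odd $L$. Take a state with $N$ excess fermions and put $\rho_j=\langle\hat n_j\rangle-1/2$. We define the charge $Q$ of the defect as the sum of $\rho_j$ over a window around it, with the two end sites counted with weight $1/2$. Then
\begin{equation}\label{count}
Q=N-\frac L2-\frac12\sum_{(j,j+1)\ \text{outside}}(\rho_j+\rho_{j+1}).
\end{equation}
In the two ground states of (III), the density has period two and mean $1/2$. Each bracket in (\ref{count}) vanishes there. Hence, if the density approaches these bulk values summably away from the defect, a large window gives
\begin{equation}\label{half}
Q\in\tfrac12+\mathbb Z .
\end{equation}
For static composites and a Fermi level in the gap, away from the bound-state energies, the approach is exponential \cite{CT}. For mobile composites, (\ref{half}) applies to any state with such tails. The detuning and the tunnelings may shift the localized levels and move charge from one side of the wall to the other. They do not affect the fractional part of the total.

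\section{Experimental realization and probing}

In terms of the bare amplitudes of \cite{BDZ}, the hypothesis of (I) reads
\[
|\mathcal J_0(K/\omega)|\,\big(|J_1+2T_1|+|J_0|\big)<t_* .
\]
At resonance $g\ge a+b^2/4a$, so $\kappa_0\ge a/2$. The cost of a pair of walls is thus of the order of the inter-band tunneling itself.

We have not computed the constant $\gamma_0$ of (III). The ground-state density of walls per bond, $\rho_{\rm w}=2\langle m\rangle/L$, can nevertheless be bounded explicitly for any $\gamma$. The $j$th term $v_j$ of (\ref{V}) has norm one, and it always creates or removes a wall on the bond $(j-1,j)$. If $W_j$ projects on that wall, then $|\langle v_j\rangle|\le2\langle W_j\rangle^{1/2}$, and so $|\langle V\rangle|\le2L\sqrt{\rho_{\rm w}}$. Using the DW as a trial state and applying (\ref{peierls}), we get $\kappa\rho_{\rm w}/2\le2|\gamma|\sqrt{\rho_{\rm w}}+o(1)$. In the infinite system,
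\begin{equation}
\rho_{\rm w}\le16\gamma^2/\kappa^2 .
\end{equation}
This bound, the correlations (\ref{lro}) and the charge (\ref{half}) all involve only site occupations, so they can be tested by site-resolved imaging. They are statements about the time-averaged Hamiltonian at zero temperature. Heating and the preparation time are not addressed here.

\section{Conclusions}

We have proved that the shaken mixture of \cite{PDZ}, described by its effective Hamiltonian, orders into an RM lattice. For static composites the range of parameters and the cost of the walls are explicit. For weakly mobile composites the order is long-ranged and protected by a gap. The walls carry half-integer charge, and an intermediate regime separates the DW from the CL. The exact position of the boundary within (\ref{window}), the structure of the intermediate regime and a realistic value of $\gamma_0$ remain open.

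\section*{Appendix A}

Here we prove (I). We set $a=1$ and assume $b>0$; the case $b=0$ follows by continuity.

\paragraph{Reduction to an open chain.}
Since $G(w)$ is a norm of a matrix that is affine in $(t_p,t_s)$, it is convex in these two variables. It is therefore enough to show that, for $m\ge1$,
\begin{equation}\label{vertices}
G\le Lg/2-\kappa_0m\ \text{ at }(0,0),\qquad G\le Lg/2\ \text{ at }(t_*,0)\text{ and }(0,t_*).
\end{equation}
A reflection combined with P$\leftrightarrow$S exchanges $t_p$ and $t_s$, preserves $a$ and $b$, and reverses $\Delta$. So we may take $t_s=0$. The ring is then cut at an SS bond and becomes an open chain that begins and ends with S. We write $q=t_p^2$.

For a positive function $F$ of $y>0$, define
\[
\av{F}=\frac1\pi\int_0^\infty\ln F\,dy,\qquad x=\frac1{y^2+\Delta^2}.
\]
Then $\av{1+r^2x}=\sqrt{r^2+\Delta^2}-|\Delta|$. The same integral, applied to each eigenvalue, gives Coulson's formula \cite{Coulson}, $G=\av{\,|\det(1+ih/y)|\,}$.

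On an open chain, $\det(y+ih)$ is a sum over matchings, i.e.\ sets of disjoint bonds (dimers) \cite{HL}. A dimer has weight $t_j^2$. An uncovered site has weight $y+i\Delta\sigma_j$, whose modulus is $x^{-1/2}$. Therefore
\begin{equation}\label{GZ}
G\le\frac{L|\Delta|}2+\av{Z},\qquad Z=\sum_{\rm matchings}\ \prod_{\rm dimers}xt_j^2 ,
\end{equation}
with equality for $\Delta=0$.

Let $\lambda$ be the larger root of $\lambda+b^2x^2/\lambda=1+x+b^2x$. Then $\ln\lambda$ is the average over $k$ of $\ln[1+x(1+b^2+2b\cos k)]$, so that $\av\lambda=g-|\Delta|$. Put
\[
\alpha=x/\lambda,\quad\beta=b^2\alpha,\quad\bar\alpha=1-\alpha,\quad\bar\beta=1-\beta,\quad\nu=1-\alpha\beta .
\]
We have $0<\beta\le\alpha<1$. The equation for $\lambda$ gives
\begin{gather}
\bar\alpha\bar\beta=\frac1\lambda,\qquad D:=1-\alpha\bar\beta=\frac{1+b^2x}\lambda,\qquad 1-\beta\bar\alpha=\frac{1+x}\lambda,\label{ids}\\
(\lambda\nu)^2=[1+(1+b)^2x]\,[1+(1-b)^2x].\label{lnu}
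\end{gather}
With $\tilde Z=\lambda^{-L/2}Z$, the bound (\ref{GZ}) becomes
\begin{equation}\label{GZt}
G\le Lg/2+\av{\tilde Z}.
\end{equation}

\paragraph{Recursion.}
To obtain $\tilde Z$, multiply $Z$ by $\bar\alpha$ for each S site and by $\bar\beta$ for each P site. Uncovered sites then have weights $\mu_j=\bar\alpha$ (S) or $\bar\beta$ (P). Dimers on SP, PS, SS and PP bonds have weights $\tau_j=\alpha$, $\beta$, $0$ and $\tau:=q\alpha\bar\beta/\bar\alpha$, respectively.

Let $U_j$ be the partition function of the first $j-1$ sites, and let $M_j=U_j+\tau_{j-1}U_{j-1}$, with $U_1=M_1=1$. Then
\[
U_{j+1}=M_j-(1-\mu_j)U_j,\qquad M_{j+1}=U_{j+1}+\tau_jU_j .
\]
Treating the cut bond as the last step, we have $M_{L+1}=U_{L+1}=\tilde Z$. In terms of $u=U/M\in[0,1]$, the four steps are
\[
\begin{array}{c|c|c}
\text{bond}&M'/M&u'\\\hline
{\rm SP}&1&1-\alpha u\\
{\rm PS}&1&1-\beta u\\
{\rm SS}&1-\alpha u&1\\
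{\rm PP}&1+(\tau-\beta)u&(1-\beta u)/[1+(\tau-\beta)u]
\end{array}
\]
Only the walls change $M$, and $u\ge\bar\beta$ on every S site.

For $q=0$ we also have $u\ge\bar\alpha$ on every P site. So $\tilde Z\le[D(1-\beta\bar\alpha)]^m$, and the bracket is smaller than one. By (\ref{ids}), $\av{D(1-\beta\bar\alpha)}=-\kappa_0$. This proves $\kappa_0>0$ and the first part of (\ref{vertices}).

\paragraph{A bound for each pair of walls.}
Let now $q\ge1$. Inside a DW domain, $u$ relaxes to $f=\bar\alpha/\nu$ on P sites and to $\bar f=\bar\beta/\nu$ on S sites. These values obey $\bar f=1-\beta f$ and $\alpha\bar f=1-f$. We define
\begin{equation}\label{defs}
e=\bar f-qf,\qquad F_0=f\bar f(1+q\alpha)=f(q+e),\qquad R=F_0-f(1-f).
\end{equation}
It follows that $\bar f-F_0=(1-f)e$ and $D-f=\alpha\beta(1-f)\ge0$. We claim that, for every $\eta\ge D$,
\begin{equation}\label{key}
\tilde Z\le F(\eta)^m,\qquad F(\eta)=\max\big\{\eta,\ F_0+(\eta-f)e_+,\ R/\eta\big\},
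\end{equation}
where $e_+=\max(e,0)$.

The walls interact through $u$. To account for this we follow $M\psi(u)$ instead of $M$, much as one uses an adapted norm to bound a product of matrices \cite{RS}. On P and S sites, respectively, we take
\[
\psi_P(u)=1+\Big(\frac\eta f-1\Big)\frac{(u-f)_+}{1-f},\qquad \psi_S(1-\beta v)=\psi_P(v)\quad(0\le v\le1).
\]
At both ends of the chain $u=1$ and $\psi_S=1$. It remains to examine the four steps.

A PS step leaves $M\psi$ unchanged. An SP step takes $u=1-\beta v$ to $f+\alpha\beta(v-f)$, so it does not increase $M\psi$.

An SS step multiplies $M\psi$ by $(\bar\alpha+\alpha\beta v)/\psi_P(v)$. This ratio is monotone on $[0,f]$ and on $[f,1]$. Its values at $v=0,f,1$ are $\bar\alpha$, $f$ and $fD/\eta$. It is therefore at most $f$.

For a PP step take $M=1$, so that $M'=1+(\tau-\beta)u$ and $U'=1-\beta u$. Then
\[
M'\psi_P(u')=M'+\Big(\frac\eta f-1\Big)\frac{(U'-fM')_+}{1-f}
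\]
is convex in $u$, while $\psi_P(u)$ is affine on $[0,f]$ and on $[f,1]$. Their ratio is thus largest at one of three points:
\begin{itemize}
\item At $u=0$, we have $M'=U'=1$, and the ratio is $\eta/f$.
\item At $u=f$, we have $M'=F_0/f$ and $U'=\bar f$, and the ratio is $[F_0+(\eta-f)e_+]/f$.
\item At $u=1$, we have $fM'=\bar f(\bar\alpha+q\alpha)=R/f$. Since $q\ge1$, this is at least $\bar\beta=U'$, and the ratio is $R/(f\eta)$.
\end{itemize}
A PP step therefore contributes at most $F(\eta)/f$. There are $m$ walls of each kind, which proves (\ref{key}).

\paragraph{The value $q=1+b^2$.}
Here $q\alpha=\alpha+\beta$, and expanding the products gives
\[
\nu^2(1-F_0)=(\alpha-\beta)^2+\alpha\beta\bar\alpha\bar\beta\ge0 .
\]
Hence $R\le F_0\le1$. Also $F_0+(1-f)e=\bar f\le1$. Thus $F(1)=1$, and (\ref{GZt}) gives $G\le Lg/2$ for every $\Delta$.

\paragraph{The value $q=16/9$ at $\Delta=0$.}
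We may assume $b^2\le7/9$, since otherwise $t_*^2=1+b^2$. Put $\delta=1-b^2$ and $d=\delta/2+1/9$, and define
\begin{equation}
\bar F=\frac{1+(q+1+b^2)x+d^2x^2}{(\lambda\nu)^2}.
\end{equation}
The numerator equals $(1+r_+^2x)(1+r_-^2x)$ with $r_\pm=1\pm\sqrt{1-d}$. By (\ref{lnu}),
\[
\av{\bar F}=r_++r_--(1+b)-(1-b)=0 .
\]
So it suffices to find, for each $x$, an $\eta\ge D$ with $F(\eta)\le\bar F$. Since $F_0=(\lambda+qx)/(\lambda\nu)^2$, we have
\[
\bar F=F_0+\Gamma,\qquad\Gamma=\frac{\alpha^2}{\nu^2}\,(b^2\bar\alpha\bar\beta+d^2).
\]
We need four elementary estimates.

(i) $d\ge b\delta$. Indeed, $2b\le\frac34+\frac43(1-\delta)$ gives
\[
2b\delta-\delta\le\tfrac{13}{12}\delta-\tfrac43\delta^2\le\tfrac{169}{768}<\tfrac29 .
\]

(ii) $D\le\bar F$. By (\ref{lnu}) and (i),
\[
(\lambda\nu)^2(1-\bar F)=-(\tfrac79-b^2)x+(\delta^2-d^2)x^2\le\delta^3x^2 .
\]
As $\nu\ge\bar\beta\ge\delta$, we get $1-\bar F\le\delta^3\alpha^2/\nu^2\le\alpha\bar\beta=1-D$.

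(iii) $(D-f)e\le\Gamma$ if $e>0$. Using $\beta\le b^2$ and $\bar\beta-\bar\alpha=\alpha\delta$, and then (i),
\[
\frac{\nu^2}{\alpha^2}(D-f)e=\beta\bar\beta(\bar\beta-q\bar\alpha)\le b^2\bar\beta(\bar\beta-\bar\alpha)\le b^2\bar\alpha\bar\beta+b^2\delta^2\le b^2\bar\alpha\bar\beta+d^2 .
\]

(iv) $\Gamma\ge(1-f)^2/3$. We have $b^2\bar\alpha=\bar\beta-\delta$ and $d\ge11\delta/18\ge\delta/\sqrt3$. So
\[
b^2\bar\alpha\bar\beta+d^2\ge\tfrac13(\bar\beta^2-\delta^2)+\tfrac13\delta^2=\tfrac13\bar\beta^2 ,
\]
and the claim follows from $1-f=\alpha\bar\beta/\nu$.

Choose $\eta=\bar F$ if $e\le0$, and $\eta=\min\{\bar F,\,f+\Gamma/e\}$ if $e>0$. By (ii) and (iii), $\eta\ge D$. The first two entries of $F(\eta)$ are at most $\bar F$ by construction. It remains to show that $R\le\eta\bar F$.

Suppose first that $\eta=\bar F$. The inequality then reads $\bar F(1-\bar F)\le\Gamma+f(1-f)$. For $f\le1/2$, the right side is at least $(1-f)(1+2f)/3\ge1/3$ by (iv), and the left side is at most $1/4$. For $f>1/2$, the inequality follows from $\bar F\ge D\ge f$.

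Suppose next that $\eta=f+\Gamma/e$. Put $z=qf$, so that $0<e\le1-z$. By (\ref{defs}),
\[
R-fF_0=f(1-f)(q+e-1)\le z(1-f)^2 .
\]
Together with (iv), this gives
\begin{align*}
e\,(\eta\bar F-R)&\ge\Gamma^2+\Gamma f(q+2e)-ez(1-f)^2\\
&\ge(1-f)^2\Big[\frac{1-2f}9+\frac z3-\frac58\,ez\Big]
\ge(1-f)^2\Big[\frac19-\frac5{12}z+\frac58z^2\Big].
\end{align*}
The last quadratic has discriminant $-15/144$ and is therefore positive. This completes the proof of (\ref{vertices}) and of (I).

\section*{Appendix B}

Here we prove (III). We follow the strategy of Bravyi, Hastings and Michalakis \cite{BHM,MZ}, which was adapted to broken translation symmetry in \cite{NSY2}. Those theorems require a frustration-free starting point. We replace that assumption by the inequality (\ref{coercive}) below, which is derived from (I).

Throughout, $C$ and $C_k$ denote constants independent of $L$ and $\gamma$, and all operators are even in the fermions. We call $A$ \emph{quasi-local around $x$ with size $\theta$} if $\|A\|\le C\theta$ and, for every $r$, there is an $A^{(r)}$ supported within distance $r$ of $x$ such that $\|A-A^{(r)}\|\le C_k\theta(1+r)^{-k}$ for all $k$.

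\paragraph{The energy controls the number of excitations.}
Let $h^\pm$ be the RM matrices of the two patterns $\sigma_j=\pm(-1)^j$. Their eigenvalues have modulus at least $\epsilon_0=\sqrt{\Delta^2+(a-b)^2}>0$. In one dimension the Bloch vectors of separated bands can be chosen periodic and analytic. Hence each $h^\pm$ has an orthonormal basis of exponentially localized Wannier functions \cite{Kohn}. We label them by sites, $\phi^\pm_y$, so that they belong alternately to the lower and the upper band.

Let $N_y^\pm$ be the occupation of $\phi_y^\pm$ for the upper band, and one minus the occupation for the lower band. Let $\Pi_y^\pm$ project on $\sigma_y=\pm(-1)^y$, and let $W_y$ project on a wall at the bond $(y-1,y)$. Define
\[
Q_y=W_y+\Pi_y^+N_y^++\Pi_y^-N_y^- .
\]
The common kernel of all $Q_y$ is spanned by the two RM ground states $\Omega_\pm$. We denote its projector by $\cP$. We claim that, for large $L$ and in the sector with $L/2$ composites,
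\begin{equation}\label{coercive}
H_0-E_0\ge2\epsilon\sum_yQ_y ,
\end{equation}
with $\epsilon>0$ independent of $L$.

Both sides conserve $w$, so we fix it. For $m=0$ the claim holds with $2\epsilon=\epsilon_0$. For $m\ge1$, the walls divide the ring into $2m$ intervals $I$, and each interval follows one of the two patterns. We give $h$, $\phi_y$ and $N_y$ the sign of that pattern.

Let $\chi_I$ project on the sites of $I$, and let $\chi_I'$ project on the span of the $\phi_y$ with $y\in I$. Exponential localization gives, in trace norm,
\[
\|\chi_I-\chi_I'\|_1\le\sum_{y\notin I}\|\chi_I\phi_y\|+\sum_{y\in I}\|(1-\chi_I)\phi_y\|\le C .
\]
So $h(w)$ differs from $\sum_I\chi_I'h^\pm\chi_I'$ by at most $Cm$ in trace norm. Their second quantizations then differ by at most $Cm$ in operator norm.

The matrix $\chi'_Ih^\pm\chi'_I$ does not mix the bands. Its second quantization is at least $\epsilon_0\sum_{y\in I}N_y$ plus the trace of its lower-band block. That block has dimension $|I|/2+O(1)$, and each of its diagonal elements equals $2E_0/L$. Summing over $I$, we obtain
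\[
H_0-E_0\ge\epsilon_0\sum_yN_y-Cm .
\]
On the other hand, (I) gives $H_0-E_0\ge\kappa m/2$ for large $L$. A convex combination of the two inequalities, with a small weight on the first, is (\ref{coercive}).

\paragraph{Operators that annihilate the ground states.}
Let $A_x$ be Hermitian and quasi-local around $x$ with size $\theta$, and suppose that $A_x\cP=0$. We show that
\begin{equation}\label{relative}
\pm\sum_xA_x\le C\theta\sum_yQ_y .
\end{equation}
Fix $x$ and introduce the projectors
\[
\cP_r^\pm=\prod_{|y-x|\le r}\Pi_y^\pm(1-N_y^\pm),\qquad\cP_r=\cP_r^++\cP_r^- .
\]
They decrease with $r$, and $\cP_r=\cP$ for $r\ge L/2$. Moreover, $1-\cP_r\le\sum_{|y-x|\le r}Q_y$. Indeed, the interval either contains a wall or follows a single pattern.

Let $B$ be supported within distance $r/2$ of $x$, with $1\le r<L/2$. Then $\cP_r^+B\cP_r^-=0$, because $B$ does not change $\sigma_{x+r}$. We also have
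\begin{equation}\label{ltqo}
\big\|\cP_r^\pm B\cP_r^\pm-\langle\Omega_\pm|B|\Omega_\pm\rangle\cP_r^\pm\big\|\le C\|B\|e^{-r/C}.
\end{equation}
To prove this, note that the projectors $\Pi^\pm_y$ reduce $B$ to a purely fermionic operator. Let $\chi$ project on the sites of its support, and let $\chi'$ project on the Wannier functions with $|y-x|\le r$. Then $\|(1-\chi')\chi\|_1\le Ce^{-r/C}$. For large $r$, the rotation through the principal angles maps the range of $\chi$ into that of $\chi'$, and its generator has trace norm at most $Ce^{-r/C}$. The second quantization of this rotation changes the operator by at most $C\|B\|e^{-r/C}$ and expresses it through those Wannier modes alone. The projector $\cP_r^\pm$ fixes all these modes in the state they have in $\Omega_\pm$, which gives (\ref{ltqo}). For bounded $r$ the estimate is trivial.

Apply this to $B=A_x^{(r/2)\dagger}A_x^{(r/2)}$. Since $A_x\Omega_\pm=0$, we find $\|A_x\cP_r\|\le C_k\theta(1+r)^{-k}$ for all $k$. Put
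\[
\mathcal E_r=\cP_{r-1}-\cP_r,\qquad \xi_r=\|A_x\cP_{r-1}\|^{1/2},\qquad \cP_{-1}=1 .
\]
Then $A_x=\sum_{r,r'\ge0}\mathcal E_rA_x\mathcal E_{r'}$ and $\|\mathcal E_rA_x\mathcal E_{r'}\|\le\xi_r\xi_{r'}$. By the Cauchy-Schwarz inequality,
\[
|\langle A_x\rangle|\le\Big(\sum_r\xi_r\Big)\sum_r\xi_r\langle\mathcal E_r\rangle
\le\Big(\sum_r\xi_r\Big)\sum_r\xi_r\sum_{|y-x|\le r}\langle Q_y\rangle .
\]
Summation over $x$ gives (\ref{relative}).

\paragraph{Continuation in $\gamma$.}
Write $H_\gamma=\sum_x(H_{0,x}+\gamma v_x)$, where $H_{0,x}$ are the local terms of (\ref{H0}), and take $0\le\gamma\le1$. We use the following standard facts \cite{HW,BMNS,NSY1}, which hold for even interactions of lattice fermions \cite{NSYf}. There are real functions $w_1(t)$ and $w_2(t)$, depending only on $\epsilon$ and decaying faster than any power, with three properties.
\begin{enumerate}
\item The map $\cF_\gamma(O)=\int w_1(t)\,e^{itH_\gamma}Oe^{-itH_\gamma}dt$ leaves $H_\gamma$ unchanged. It removes all matrix elements between levels that differ by $\epsilon$ or more.
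\item Let $\partial_\gamma\mathcal U=i\mathcal D_\gamma\mathcal U$ and $\mathcal U_0=1$, where $\mathcal D_\gamma=\int w_2(t)\,e^{itH_\gamma}Ve^{-itH_\gamma}dt$. The unitary $\mathcal U_\gamma$ transports the spectral projector of a group of levels, as long as that group is separated from the other levels by at least $\epsilon$.
\item The maps $\cF_\gamma$ and $\partial_\gamma\cF_\gamma$, conjugation by $\mathcal U_\gamma$, and commutation with $\mathcal D_\gamma$ preserve quasi-locality. They change the size by at most a constant factor. This is a consequence of the Lieb-Robinson bound and does not require a gap.
\end{enumerate}
These constructions respect translations and both particle numbers. The gap is therefore needed only in the sector with $L/2$ composites, to which we restrict all spectral statements.

By (\ref{coercive}), the gap above the two lowest levels is at least $2\epsilon$ at $\gamma=0$. Suppose that it stays at least $\epsilon$ up to some value $\gamma$. Then
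\[
\mathcal U_\gamma^\dagger H_\gamma\mathcal U_\gamma=H_0+\sum_xA_x,\qquad
A_x=\mathcal U_\gamma^\dagger\cF_\gamma(H_{0,x}+\gamma v_x)\,\mathcal U_\gamma-\cF_0(H_{0,x}).
\]
By properties 1 and 2, $[A_x,\cP]=0$. The operator $A_x$ vanishes at $\gamma=0$, so differentiating in $\gamma$ and using property 3 shows that it is quasi-local with size $\gamma$.

For even $x$ put $A_x'=A_x+A_{x+1}$. A one-site translation takes $A_x$ to $A_{x+1}$ and exchanges $\Omega_+$ and $\Omega_-$ up to phases. Hence $A_x'$ has the same expectation value $e_\gamma$ in both states, independently of $x$. An operator that misses at least one site cannot connect $\Omega_+$ to $\Omega_-$. Therefore
\[
R_x=\cP(A_x'-e_\gamma)\cP\quad\text{obeys}\quad\|R_x\|\le C_k\gamma L^{-k}\quad\text{for all }k .
\]
The operators $\hat A_x=A_x'-e_\gamma-R_x$ are quasi-local with size $\gamma$ and annihilate $\cP$. We have arrived at
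\[
\mathcal U_\gamma^\dagger H_\gamma\mathcal U_\gamma-E_0-\frac{Le_\gamma}2=(H_0-E_0)+\sum_{x\ \rm even}\hat A_x+\sum_{x\ \rm even}R_x .
\]
This operator commutes with $\cP$. On the range of $\cP$ its norm is at most $C_k\gamma L^{1-k}$. On the orthogonal complement, (\ref{coercive}) and (\ref{relative}) bound it from below by $2\epsilon-C\gamma$, provided that $C\gamma<2\epsilon$.

We can thus choose $\gamma_0$, independent of $L$, such that the gap is in fact at least $3\epsilon/2$ whenever our supposition holds and $\gamma\le\gamma_0$. For each $L$ the gap is continuous in $\gamma$, so it cannot reach $\epsilon$ on $[0,\gamma_0]$. Negative $\gamma$ is covered by $V\to-V$. This proves (a), and also (c) with the states $\mathcal U_\gamma\Omega_\pm$.

Finally, the projector $X=[1-(-1)^{i-j}\sigma_i\sigma_j]/2$ annihilates $\Omega_\pm$. Property 3, applied to $\sigma_i$ and $\sigma_j$ separately, gives $\|\mathcal U_\gamma^\dagger X\mathcal U_\gamma-X\|\le C|\gamma|$ uniformly in $i$ and $j$. For a unit vector $\Psi$ in the range of $\cP$, we then have
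\[
\langle\mathcal U_\gamma\Psi|X|\mathcal U_\gamma\Psi\rangle=\|(\mathcal U_\gamma^\dagger X\mathcal U_\gamma-X)\Psi\|^2\le C\gamma^2 .
\]
This is (\ref{lro}). Since $\mathcal U_\gamma$ conserves the number of excess fermions, (b) follows.

\end{document}
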